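\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cz}{\mathfrak{z}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\con}[1]{\leftrightarrow_{#1}}
\newcommand{\conp}[1]{\leftrightarrow^{+}_{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries Fat Poisson cylinders in hyperbolic space\\ at the critical intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
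\maketitle

\begin{abstract}
The union of the fat Poisson cylinders in $\BH^d$ is known to have a connectivity threshold $\lambda_c\in(0,\infty)$. We decide, in every dimension, what happens at this threshold. In the plane $\lambda_c=\pi/(2e)$ and the critical set is almost surely connected, while for $d\ge3$ it is disconnected with positive probability. Throughout the disconnected phase, either the ends of the cylinders cover the ideal boundary or there are infinitely many components. The main tool is a stability theorem for a scale invariant cylinder model which remains valid at criticality.
\end{abstract}

\section{Introduction}

In hyperbolic space, the union of a Poisson process of unbounded sets may be connected at high intensity and disconnected at low intensity. Benjamini, Jonasson, Schramm and Tykesson \cite{BJST} showed this for lines in the plane, and Broman and Tykesson \cite{BT} for tubes of constant width in any dimension. Betken, Broman, Gusakova and Th\"ale \cite{BBGT} introduced a model of ``fat'' cylinders, which reach the ideal boundary in open sets, and proved that it has such a transition as well. Their theorem does not treat the critical intensity, and it gives neither the value of that intensity nor the number of components. These are the questions studied here.

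Let $d\ge2$, let $d_h$ be the metric of $\BH^d$, and fix $o\in\BH^d$. Given a line $L$, let $x$ be its point closest to $o$, and let $H$ be the hyperplane through $x$ orthogonal to $L$. Then $o\in H$, and we write $L=L(H,x)$. The \emph{fat cylinder} $\cc_L$ is the union of the lines orthogonal to $H$ that meet $H$ at distance less than $1$ from $x$. The ideal endpoints of these lines form two open caps of the boundary sphere $\BS^{d-1}$, which we call the \emph{ends} of $\cc_L$. As in \cite{BBGT}, the isometry invariant measure on lines is normalized by
\begin{equation}\label{eq:mu}
\mu^h(\cdot)=\int_{\BS^{d-1}}\int_{H}\cosh d_h(o,x)\,{\bf 1}\{L(H,x)\in\cdot\,\}\,\mathcal{H}^{d-1}(\dint x)\,\dint u ,
\end{equation}
where $H$ has unit normal $u$ at $o$, $\dint u$ is the uniform probability measure and $\mathcal{H}^{d-1}$ is hyperbolic volume in $H$. For a Poisson process $\Psi=\Psi(\lambda\mu^h)$ with intensity measure $\lambda\mu^h$ we put
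\[
\CC(\lambda\mu^h):=\bigcup_{L\in\Psi}\cc_L .
\]
Theorem 1.1 of \cite{BBGT} provides $\lambda_c=\lambda_c(d)\in(0,\infty)$ such that $\CC(\lambda\mu^h)$ is disconnected with positive probability for $\lambda<\lambda_c$ and almost surely connected for $\lambda>\lambda_c$. Let $\Cov$ be the event that the ends of the cylinders cover $\BS^{d-1}$. Our main result completes the phase diagram.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{itemize}
\item[(i)] If $d=2$, then $\lambda_c=\pi/(2e)$ and $\CC(\lambda_c\mu^h)$ is almost surely connected.
\item[(ii)] If $d\ge3$, then $\CC(\lambda_c\mu^h)$ is disconnected with positive probability.
\item[(iii)] Let $\lambda<\lambda_c$, or let $d\ge3$ and $\lambda=\lambda_c$. Then $0<\BP(\Cov)<1$. Almost surely, $\CC(\lambda\mu^h)$ is connected on $\Cov$ and has infinitely many components on $\Cov^c$.
\item[(iv)] For every $d\ge2$ we have $\sup_{\lambda<\lambda_c}\BP(\CC(\lambda\mu^h)\text{ is connected})<1$. In particular, the probability of being connected jumps at $\lambda_c$.
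\end{itemize}
\end{theorem}

\begin{remark}\rm
We do not find the numerical value of $\lambda_c$ for $d\ge3$. The proof identifies it as the largest intensity at which an exactly scale invariant model fails to cross some annulus with positive probability.
\end{remark}

Part (i) is the counterpart of the result in \cite{BJST} that the critical line process in the plane is connected, and we derive it from Shepp's covering theorem \cite{Shepp}. Part (ii) has its closest relatives among random fractals. Broman and Camia showed that scale invariance forces the vacant set of a fractal model to contain nontrivial components at the critical point \cite{BC10}. They also proved that sheet percolation in Mandelbrot's model is discontinuous when the subdivision parameter is large \cite{BC08}. For the Brownian loop soup in $\BR^3$, Jego and Lupu \cite{JL} proved that the soup of large loops does not percolate at the threshold for local uniqueness, and Gao \cite{Gao} showed that the natural thresholds of that model coincide. Lemma \ref{lem:decay} and Theorem \ref{thm:open} below follow this line of ideas.

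Those arguments use exact scale invariance. The fat cylinder model has neither this symmetry nor isometry invariance, because the cylinders depend on $o$. Near the boundary, a cylinder of Euclidean size $h$ differs from its scale invariant version by a relative error of order $h$. Away from $\lambda_c$ one may hope to pay for this error by changing the intensity, but at $\lambda_c$ there is no intensity to spare. Loss of invariance is also an obstacle for the critical visibility problem in \cite{KMT}, in contrast with the invariant hyperplane model of \cite{BGR}. Our secondary result, Theorem \ref{thm:stable}, shows that errors of this size are harmless, even at criticality.

Section \ref{sec:prelim} fixes notation and outlines the argument. In Section \ref{sec:half} we introduce the scale invariant model, state four auxiliary theorems and deduce Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:plane}--\ref{sec:comp}.

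\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $D:=d-1$ and $|\cdot|$ for the Euclidean norm. Open Euclidean balls are denoted by $B(y,r)$ in $\BR^D$ and by $B^d(\xi,r)$ in $\BR^d$. The constants $c,C\in(0,\infty)$ may change from line to line. Unless stated otherwise they depend only on $d$ and $\lambda$.

A \emph{chain} is a finite sequence of cylinders in which consecutive members intersect. It \emph{links} its first line to its last line. It \emph{joins} the sets $A_1$ and $A_2$ if its first member meets $A_1$ and its last member meets $A_2$. Intersecting sets are joined by the empty chain. Since cylinders are open and connected, two of them lie in the same component of a union of cylinders exactly when a chain links them.

We use the Mecke formula and the Harris--FKG inequality for Poisson processes \cite[Theorems 4.4 and 20.4]{LP}. We also use Russo's formula: if finitely many marks are independently present with probability $t$, then the $t$-derivative of the probability of an increasing event is the expected number of marks whose state decides the event.

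\subsection{Hyperbolic geometry}

Let $\pi_H$ be the orthogonal projection onto a hyperplane $H$. It extends to the ideal points outside the closure of $H$. For a line $L$, any $x\in L$ and $\rho>0$, put
\[
\cz(L,x,\rho):=\{p\in\BH^d: d_h(\pi_Hp,x)<\rho\},
\]
where $H$ is orthogonal to $L$ at $x$. Thus $\cc_L=\cz(L,x,1)$ with $x$ closest to $o$. In the Klein model centred at $x$ this set is a round Euclidean cylinder of radius $\tanh\rho$. Hence, if $p$ has distance $r$ from $L$ and its foot on $L$ has signed distance $t$ from $x$, then
\begin{equation}\label{eq:fermi}
p\in\cz(L,x,\rho)\iff \tanh r<\tanh\rho\,\cosh t .
\end{equation}
The same picture shows that a cylinder contains the open half-space cut off by each of its ends.

In the half-space model, with points $p=(y,v)$ and $v>0$, the projection onto $H=\{\langle y-z,u\rangle=0\}$, where $|u|=1$, is
\begin{equation}\label{eq:proj}
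\pi_H(y,v)=\Big(y-\langle y-z,u\rangle u,\ \sqrt{v^2+\langle y-z,u\rangle^2}\Big).
\end{equation}
This map is $1$-Lipschitz for the Euclidean metric. We also have
\begin{equation}\label{eq:dist}
|\log(v/v')|\le d_h(p,p')\le |p-p'|/\min(v,v').
\end{equation}

The \emph{size} of a line is $\varsigma(L):=1/\cosh d_h(o,L)$. The lines of size larger than $s>0$ have finite measure. If $d_h(o,x)>1$, then $\cc_L$ lies beyond the hyperplane orthogonal to the segment $ox$ at distance $d_h(o,x)-1$ from $o$. Therefore, in the Poincar\'e ball centred at $o$, the Euclidean diameter satisfies
\begin{equation}\label{eq:diam}
\operatorname{diam}\cc_L\le C\varsigma(L).
\end{equation}

The next estimate controls the effect of a small change of radius.

\begin{lemma}\label{lem:shell}
Let $\emptyset\ne S\subset\BH^{D}$, and let $f$ be $\inf_{p\in S}d_h(\cdot,p)$ or $\sup_{p\in S}d_h(\cdot,p)$. For $\epsilon>0$, the part $X$ of $\{1\le f<1+\epsilon\}$ inside a ball of radius $R$ has volume at most $C\epsilon$, where $C$ depends only on $d$ and $R$.
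\end{lemma}

\begin{proof}
We may fix the ball, use half-space coordinates and assume that $\epsilon$ is small. Given $x\in X$, choose $p\in S$ with $|d_h(x,p)-1|<\epsilon$. The pairs $(x,p)$ stay in a compact set on which $d_h$ is smooth and has nonzero gradient in $x$. So there is $c>0$, depending only on $d$ and $R$, such that for some signed coordinate direction $\mathbf e$ the function $t\mapsto d_h(x+t\mathbf e,p)$ decreases at rate at least $c$ on $[0,c]$. If $f$ is a supremum, we make it increase instead. It follows that
\[
f(x+t\mathbf e)\notin[1,1+\epsilon]\qquad\text{for all }t\in[2\epsilon/c,c].
\]
The points of $X$ with this property meet each segment of length $c$ parallel to $\mathbf e$ in a set of diameter at most $2\epsilon/c$. Now apply Fubini's theorem and sum over the $2D$ directions.
\end{proof}

\subsection{Outline of the proof}

Moving $o$ to infinity gives a scale invariant model built from the same lines. We call $\lambda$ \emph{confining} if this model fails to cross some annulus with positive probability. There are three main steps.
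\begin{enumerate}
\item In the plane, the confining intensities are found by a covering argument. For $d\ge3$, a finite-size criterion shows that a non-confining intensity is strictly larger than $\lambda_c$. So $\lambda_c$ is confining.
\item At a confining intensity we enlarge each cylinder of height $h$ by a relative amount $\delta h$. The expected number of cylinders of height about $2^{-j}$ that are pivotal for a connection is only $O(2^{j/2})$. The total effect of the enlargement is thus of order $\delta\sum_j2^{-j}2^{j/2}$.
\item Hence the original model can isolate a component wherever the larger cylinders leave room. Off $\Cov$, they leave room at infinitely many scales.
\end{enumerate}

\section{The scale invariant model in the half-space}\label{sec:half}

We identify $\BH^d$ with $\BR^D\times(0,\infty)$ so that $o=(0,1)$, and write
\[
\hB(y,r):=\{p\in\BH^d:|p-(y,0)|<r\}
\]
for half-balls. Almost every line is a semicircle with endpoints $z\pm hu$, where $|u|=1$. We call $z$ its \emph{centre} and $h$ its \emph{height}. The similarities of $\BR^D$ extend to isometries and act transitively on these lines. Invariance therefore gives
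\begin{equation}\label{eq:muhalf}
\mu^h(\dint L)=c_d\,h^{-d}\,\dint z\,\dint h\,\dint u ,
\end{equation}
with $\dint u$ the uniform probability measure on the unit sphere of $\BR^D$.

The \emph{upright cylinders} are $\ct(L,\rho):=\cz(L,(z,h),\rho)$ and $\ct_L:=\ct(L,1)$. By \eqref{eq:proj}, $\ct(L,\rho)$ consists of the points of $\BH^d$ at Euclidean distance less than $h\sinh\rho$ from the semicircle with endpoints $z\pm h\cosh(\rho)u$. For $\rho\le2$ this gives
\begin{equation}\label{eq:incl}
\hB(z+h\cosh(\rho)u,\,h\sinh\rho)\subset\ct(L,\rho)\subset\hB(z,e^\rho h)\subset\hB(z,8h).
\end{equation}

\begin{lemma}\label{lem:compare}
We have $\varsigma(L)\le2h$. If $h\le1/20$, then $\ct(L,1-3h)\subset\cc_L\subset\ct(L,1+3h)$. Moreover, $c_2=1/\pi$.
\end{lemma}

\begin{proof}
Put $a=z+hu$ and $b=z-hu$. The point $p_t=(z+h\tanh(t)u,\,h/\cosh t)$ runs through $L$ at unit speed, and
\[
\cosh d_h(o,p_t)=\frac{e^t(1+|a|^2)+e^{-t}(1+|b|^2)}{4h}.
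\]
The minimum is $\sqrt{(1+|a|^2)(1+|b|^2)}/(2h)$, which proves the first claim. It is attained at $t_0=\frac12\log\frac{1+|b|^2}{1+|a|^2}$. As $\log(1+|\cdot|^2)$ is $1$-Lipschitz, we get $|t_0|\le h$, and so $e^{-h}\le\cosh(t-t_0)/\cosh t\le e^h$. The derivative of $\log\tanh\rho$ is $2/\sinh(2\rho)$, which exceeds $1/3$ for $\rho\le1.15$. The inclusions now follow from \eqref{eq:fermi}.

For $d=2$ the value of the minimum gives $\sinh d_h(o,L)=|1+z^2-h^2|/(2h)$. By \eqref{eq:muhalf}, the lines within distance $R$ of $o$ have measure $c_2\int_\BR2\sinh R\,(1+z^2)^{-1}\dint z$. By \eqref{eq:mu} they have measure $2\sinh R$.
\end{proof}

We write $A_1\con{s}A_2$ if the two sets are joined by a chain of cylinders $\ct_L$ with $L\in\Psi$ and $h\le s$. Let
\[
q(R):=\BP\big(\hB(0,R)\con{1}\hB(0,3R)^c\big)=\BP\big(\hB(0,1)\con{1/R}\hB(0,3)^c\big).
\]
The intensity $\lambda$ is \emph{confining} if $q(R)<1$ for some $R>0$. The next lemma combines a zero--one law, used for loop soups in \cite{Gao}, with a squaring inequality of the kind used by Gou\'er\'e \cite{Gouere}.

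\begin{lemma}\label{lem:decay}
If $\lambda$ is confining, then $q(R)=O(R^{-k})$ as $R\to\infty$, for every $k$.
\end{lemma}

\begin{proof}
The events $\{\hB(0,1)\con{1/R}\hB(0,3)^c\}$ decrease with $R$. For each $s>0$, their intersection does not depend on the lines of height above $s$. It is therefore a tail event, and $q(R)\downarrow0$.

Let $R\ge100$. A chain realizing $\hB(0,10R)\con1\hB(0,30R)^c$ stays below height $8$ and meets the hemispheres of radii $10R$ and $30R$. So it meets half-balls $\hB(v,R)$ and $\hB(w,R)$, where $v$ and $w$ belong to fixed $R/2$-nets of the spheres of these radii in $\BR^D$. Then both $\hB(v,R)\con1\hB(v,3R)^c$ and $\hB(w,R)\con1\hB(w,3R)^c$ occur. These events depend only on the lines centred within $3R+8$ of $v$ and of $w$, respectively, so they are independent. Hence $q(10R)\le Cq(R)^2$. If $Cq(R_0)\le1/2$ and $R_0\ge100$, we obtain $Cq(10^nR_0)\le2^{-2^n}$ for all $n$.
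\end{proof}

We can now state the auxiliary results.

\begin{theorem}\label{thm:plane}
Let $d=2$. Every $\lambda<\pi/(2e)$ is confining. For $\lambda\ge\pi/(2e)$ the set $\CC(\lambda\mu^h)$ is almost surely connected. For $\lambda=\pi/(2e)$ we have $\BP(\Cov)<1$.
\end{theorem}

\begin{theorem}\label{thm:open}
Let $d\ge3$. If $\lambda$ is not confining, then $\CC(\lambda'\mu^h)$ is almost surely connected for some $\lambda'<\lambda$.
\end{theorem}

For $\delta\in[0,1]$ and $s\le1$, define $A_1\conp{s}A_2$ in the same way as $A_1\con sA_2$, but with the enlarged cylinders $\ct(L,1+\delta h)$.

\begin{theorem}\label{thm:stable}
Let $d\ge2$ and let $\lambda$ be confining. There are $\delta_0>0$ and $C_0<\infty$ such that
\begin{equation}\label{eq:stable}
\BP(A_1\conp1A_2)\le\BP(A_1\con1A_2)+C_0\,\delta R^{D}
\end{equation}
for all $\delta\le\delta_0$, $R\ge1$, $y\in\BR^D$ and $A_1,A_2\subset\BH^d$ with $A_2\supset\hB(y,R)^c$.
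\end{theorem}

\begin{theorem}\label{thm:comp}
Let $d\ge2$ and let $\lambda$ be confining. Then $0<\BP(\Cov)<1$. Almost surely, $\CC(\lambda\mu^h)$ is connected on $\Cov$ and has infinitely many components on $\Cov^c$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorems \ref{thm:plane} and \ref{thm:comp}. Let $d\ge3$. If $\lambda$ is not confining, then Theorem \ref{thm:open} gives $\lambda>\lambda'\ge\lambda_c$. Thus all $\lambda\le\lambda_c$ are confining, and by Theorem \ref{thm:comp} no larger intensity is. Theorem \ref{thm:comp} now yields (ii), and also (iii) in all dimensions.

By (iii), for $\lambda<\lambda_c$ the probability of being connected equals $\BP(\Cov)$. This is nondecreasing in $\lambda$. At $\lambda_c$ it is smaller than one, by Theorem \ref{thm:plane} if $d=2$ and by (iii) if $d\ge3$. This proves (iv).
\end{proof}

Every cylinder $\cc_L$ contains a half-ball with rational centre and radius. To prove almost sure connectedness in the next two sections, it is therefore enough to show that any two fixed half-balls $\hB(y,a)$ and $\hB(y',a)$, $y\ne y'$, are almost surely joined by a chain of cylinders $\cc_L$.

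\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

Shepp's theorem \cite{Shepp} concerns a translation invariant Poisson process of open intervals in $\BR$ whose lengths have intensity $\nu$ per unit length. It states that these intervals cover $\BR$ with probability one if
\begin{equation}\label{eq:shepp}
\int_0^1\exp\Big(\int_t^\infty(l-t)\,\nu(\dint l)\Big)\dint t=\infty,
\end{equation}
and with probability zero otherwise. For $d=2$ we have
\[
\ct(L,\rho)=\{p\in\BH^2:he^{-\rho}<|p-(z,0)|<he^\rho\},
\]
and the lines have intensity $\lambda\pi^{-1}h^{-2}\dint z\,\dint h$. Put $\alpha:=2e\lambda/\pi$.

Suppose that $\alpha<1$, and consider the intervals $(z-eh,z+eh)$ with $h\le1$. The inner integral in \eqref{eq:shepp} is at most $\alpha\log(2e/t)$, so they do not cover $\BR$. By translation invariance, each unit interval contains an uncovered point with positive probability. For $R\ge10$, independence shows that with positive probability both $[R,R+1]$ and $[-R-1,-R]$ contain one. The vertical rays above these two points miss every $\ct_L$ with $h\le1$. A chain starting in $\hB(0,R)$ then stays between the rays and below height $e$. Hence $q(R)<1$.

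Suppose that $\alpha\ge1$, and fix $\hB(y,a)$ and $\hB(y',a)$ with $y<y'$. Let $h_0=\min(1/20,a/6)$ and consider the intervals $(z-he^{1-4h},z+he^{1-4h})$ with $h\le h_0$. By Lemma \ref{lem:compare}, the semicircle over such an interval lies in $\cc_L$. For $t<h_0$, the inner integral in \eqref{eq:shepp} is at least
\[
\frac\lambda\pi\int_t^{h_0}\big(2eh(1-4h)-t\big)h^{-2}\,\dint h\ge\alpha\log(h_0/t)-C .
\]
So the intervals cover $\BR$ almost surely. Take a minimal finite subcover of $[y,y']$, ordered from left to right. Consecutive intervals overlap and are not nested, so their semicircles cross. The first semicircle lies in $\hB(y,a)$ and the last lies in $\hB(y',a)$. This is the required chain.

Finally, let $\alpha=1$. For $h\le1/20$, the ends of $\cc_L$ lie in the open set
\[
J_L:=\{y:he^{-1-3h}<|y-z|<he^{1+3h}\},
\]
which has length $4h\sinh(1+3h)$. Let $V_s$ be the part of $[0,1]$ not covered by the sets $J_L$ with $s<h\le1/20$. The expected number of these sets containing a given point is $\beta\log(1/s)+O(1)$, where
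\[
\beta=4\lambda\sinh(1)/\pi=1-e^{-2}<1.
\]
A set $J_L$ containing both $y$ and $y'$ has $h\ge|y-y'|/7$. Consequently
\[
\BP(y,y'\in V_s)\le C|y-y'|^{-\beta}\,\BP(0\in V_s)^2 .
\]
The second moment method, applied to the length of $V_s$, gives $\BP(V_s\neq\emptyset)\ge c$ for all $s$. By compactness, $\bigcap_sV_s\ne\emptyset$ with positive probability. By \eqref{eq:diam}, the lines with $h>1/20$ and an end meeting $[0,1]$ have size bounded away from zero. With positive probability, and independently of the sets $V_s$, there is no such line. Hence $\BP(\Cov)<1$. \qed

\section{Proof of Theorem \ref{thm:open}}\label{sec:open}

\emph{Step 1: local connections are certain.} Let $r<1/10$, $s=r/100$ and $|v-w|=1$. Let $J(v,w)$ be the event that $\hB(v,r)$ and $\hB(w,r)$ are joined by cylinders $\ct_L$ with $h\le s$ and $|z-v|<2$. By symmetry its probability does not depend on $v$ and $w$. We claim that it equals one.

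Suppose not. Let $v$ range over a finite $r/2$-net of the sphere $\{|v|=2\}$, and let $w$ range over a finite $r/2$-net of the unit sphere around $v$. By the Harris--FKG inequality, with positive probability none of the events $J(v,w)$ occurs. However, a chain realizing $\hB(0,1)\con s\hB(0,3)^c$ stays below height $8s$, and so it meets some $\hB(v,r)$. Follow it from there up to the first cylinder not contained in $\hB(v,1)$. This cylinder meets some $\hB(w,r)$, so $J(v,w)$ occurs. Thus $q(1/s)<1$, a contradiction.

\emph{Step 2: a finite-size criterion.} Since $D\ge2$, we may regard $\BZ^2$ as a subset of $\BR^D$. Given $r,\tau>0$, $\eta\in(0,1/2)$ and $\lambda'<\lambda$, consider the cylinders $\ct(L,1-\eta)$ with $L\in\Psi(\lambda'\mu^h)$ and $\tau<h\le1/100$. Call a bond $\{v,w\}$ of $\BZ^2$ \emph{open} if
\begin{itemize}
\item each of $\hB(v,r)$ and $\hB(w,r)$ is contained in one of these cylinders, and
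\item the two half-balls are joined by such cylinders with centres within distance $3$ of $(v+w)/2$.
\end{itemize}
The range of dependence is bounded independently of the parameters.

The probability that a bond is open can be made arbitrarily close to one. Indeed, by \eqref{eq:incl} and scale invariance, the measure of the lines with $h\le1/100$ and $\ct(L,1/2)\supset\hB(v,r)$ tends to infinity as $r\to0$. Fix a small $r$. A chain provided by Step 1 is finite and consists of open sets, so it persists when $\tau$ and $\eta$ are small enough. The event then involves a set of lines of finite measure, and its probability is continuous in the intensity.

We can therefore fix the parameters so that any $n$ bonds are all closed with probability at most $4^{-n}$. Counting dual paths, we see that $[0,N]\times[0,N']$ has no open left--right crossing with probability at most $C(N+1)(3/4)^{N'}$.

\emph{Step 3: conclusion.} Fix $\hB(y,a)$ and $\hB(y',a)$, and let $N'=\lceil\sqrt N\rceil$. Apply a similarity of ratio $|y-y'|/N$ which sends $(0,0)$ to $y$ and $(N,0)$ to $y'$. It preserves $\mu^h$. With probability tending to one, the image of the rectangle has an open crossing. For large $N$ this crossing yields a chain of cylinders $\ct(L,1-\eta)$ that joins the two half-balls. Its heights are at most $|y-y'|/N$, so for large $N$ Lemma \ref{lem:compare} gives $\ct(L,1-\eta)\subset\cc_L$ for all its members. Letting $N\to\infty$ completes the proof. \qed

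\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

We interpolate between the two models and bound the derivative by a number of pivotal lines, as in the enhancement method of Aizenman and Grimmett \cite{AG}. To count pivotal lines we need to know that the two models are close on smaller scales. The proof is therefore an induction on a cutoff $\ell>0$.

In this section all lines have $h\le1$. We call $\ct_L$ the \emph{plain} cylinder, and we take the \emph{enlarged} cylinder to be
\[
\ct_L^+:=\ct(L,1+\delta h{\bf 1}\{h>\ell\}).
\]
The symbol $\conp s$ now refers to these cylinders. Chains are finite, so it suffices to prove \eqref{eq:stable} with constants independent of $\ell$ and then let $\ell\downarrow0$.

A \emph{cell of level $j\ge0$} is the set of lines with $2^{-j-1}<h\le2^{-j}$ and centre in a given cube of a fixed grid of cubes of diameter $2^{-j}$. For every such cell $Q$ and every $S\subset\BH^d$,
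\begin{equation}\label{eq:cell}
\mu^h\big(\{L\in Q:\ \ct_L^+\cap S\ne\emptyset,\ \ct_L\cap S=\emptyset\}\big)\le C\delta2^{-j}.
\end{equation}
To see this, rescale the cell to unit size and fix $u$ and $\langle z,u\rangle$, which fixes $H$. The point $(z,h)\in H$ then has distance in $[1,1+\delta2^{-j})$ from $\pi_HS$, and Lemma \ref{lem:shell} applies.

A \emph{mixed configuration} assigns to each line of $\Psi$ one of $\ct_L$ and $\ct_L^+$. Given $A_1$ and $A_2$, a line is \emph{pivotal} if the two sets are joined in this configuration, but are no longer joined after the line is deleted. If the sets are joined, we fix a chain $\Gamma$ with the fewest members that joins them. It contains all pivotal lines.

\begin{lemma}\label{lem:pack}
For $0<s\le r$, at most $2(3r/s)^d$ members of $\Gamma$ with $h\ge s$ meet $\hB(y,r)$.
\end{lemma}

\begin{proof}
Non-consecutive members of $\Gamma$ are disjoint, so no point lies in three members. Each member is the intersection of $\BH^d$ with a union of Euclidean balls of radius at least $h$ centred in the closed half-space. If $h\ge s$ and it meets $\hB(y,r)$, it therefore contains at least half of a ball of radius $s$ inside $\hB(y,3r)$. Compare Euclidean volumes.
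\end{proof}

We next introduce parameters
\[
\theta=2^{-m},\qquad K=\theta^{-1/(8d)},\qquad\varepsilon=\theta^{8D^2},\qquad 0<\tau_2\le\tau_1\le\min(1/K,\theta/10).
\]
For $y\in\BR^D$ and $0<r\le1$, let $W=W(y,r)$ be the set of lines of $\Psi$ with $|z-y|<2r$ and $h\le r/K$. The ball $B(y,r)$ is \emph{good} if the following three conditions hold. They depend on $\Psi$ only through $W$.
\begin{itemize}
\item[(G1)] Lines linked by an enlarged chain in $W$ have centres at distance less than $r/4$.
\item[(G2)] Lines linked by an enlarged chain in $W$ with all heights at most $\tau_1r$ have centres at distance less than $\theta r$.
\item[(G3)] If two lines with heights above $\tau_1r$ and centres in $B(y,5r/4)$ are linked by an enlarged chain in $W$, then they are linked by a plain chain in $W$ with all heights above $\tau_2r$.
\end{itemize}

The parameters are chosen as follows. Let $C_1=C_1(d)$ be the constant from the proof of Lemma \ref{lem:count} below, and put $M=C_1mK^d$. Let $C_2=C_2(d)$ be such that $B(y,2r)$ has an $ar/10$-net with at most $C_2a^{-D}$ points for all $a\le1$. By Lemma \ref{lem:decay} we can fix first $m$ and then $\tau_1$ so that
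\begin{equation}\label{eq:choice}
K\ge100,\quad 2M\le\theta^{-1/4},\quad C_24^Dq(K/16)\le\frac\varepsilon4,\quad C_2\theta^{-D}q\Big(\frac{\theta}{4\tau_1}\Big)\le\frac\varepsilon4 .
\end{equation}
Let $N(y,r)$ be the event that two lines of $W$ with heights above $\tau_1r$ are linked by a plain chain in $W$, but by none with all heights above $\tau_2r$. Its probability does not depend on $y$ or $r$. There are almost surely finitely many such pairs of lines, so we can fix $\tau_2$ with
\begin{equation}\label{eq:tau2}
\BP(N(y,r))\le\varepsilon/4.
\end{equation}
None of these choices involves $\delta$ or $\ell$. From now on $C'$ denotes constants that may also depend on $m,\tau_1,\tau_2$, but not on $\delta,\ell,A_1,A_2$ or $R$.

In a chain with heights at most $r/K$, consecutive centres differ by less than $16r/K<r/4$. Considering the first line whose centre is $r/4$ or more away from a given one, we obtain the following consequence of (G1).
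\begin{itemize}
\item[($*$)] If an enlarged chain with heights at most $r/K$ contains a line centred at $z\in B(y,5r/4)$, then it lies in $W$ and all its centres lie in $B(z,r/4)$.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $B(y,r)$ be good. In any mixed configuration, the centres in $B(y,r)$ of the pivotal lines with $h\le\tau_2r$ can be covered by $2+4(6K)^d$ balls of radius $\theta r$.
\end{lemma}

\begin{proof}
Let $L$ be such a line. Let $P$ be the maximal run of consecutive members of $\Gamma$ which contains $L$ and has all heights at most $r/K$. By ($*$), $P$ lies in $W$ and its centres lie in $B(y,5r/4)$.

If $P$ contained lines of height above $\tau_1r$ both before and after $L$, then (G3) would link them by a plain chain avoiding $L$, and $L$ would not be pivotal. So $L$ is linked to the first or the last line of $P$ through heights at most $\tau_1r$. By (G2), its centre is within $\theta r$ of the centre of that line.

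It remains to count the runs $P$. Unless $P$ begins $\Gamma$, it is preceded by a member of height above $r/K$ that meets $\hB(y,2r)$. Different runs have different predecessors. By Lemma \ref{lem:pack} there are at most $1+2(6K)^d$ runs.
\end{proof}

In the next two lemmas we assume, for the given $\delta$ and $\ell$, that
\begin{equation}\label{eq:good}
\BP(B(y,r)\text{ is good})\ge1-\varepsilon\qquad\text{for all }y\in\BR^D,\ 0<r\le1.
\end{equation}

\begin{lemma}\label{lem:count}
Assume \eqref{eq:good}. Let $U\subset\BR^D$ be a cube of diameter $1$ and let $n\ge0$. In any mixed configuration, the expected number of pivotal lines with $z\in U$ and $\theta^{n+1}<h\le\theta^n$ is at most $C'\theta^{-n/2}$.
\end{lemma}

\begin{proof}
Fix $n_0$ with $\theta^{n_0}\le\tau_2/4$ and put $n'=\max(n-n_0,0)$. For $0\le k\le n'$, partition $U$ into congruent cubes of diameter $\theta^k$, called $k$-cubes. A cube is \emph{occupied} if it contains the centre of one of the lines being counted. By Lemma \ref{lem:pack}, an $n'$-cube contains at most $C'$ such centres. It thus suffices to count occupied $n'$-cubes.

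Let $x$ be the midpoint of an $n'$-cube and let $k<n'$. The $k$-cube containing $x$ is covered by the closed ball of radius $\theta^{k+1}$ around $x$ and the $m$ annuli
\[
\{z:\varrho/2<|z-x|\le\varrho\},\qquad\varrho=2^{-i}\theta^k,\quad0\le i<m.
\]
Cover each annulus by balls of radius $r=\varrho/8$ centred in it, the number of which depends only on $d$. Let $G_k(x)$ be the event that all these balls are good. Their radii satisfy $\tau_2r\ge\tau_2\theta^{n'}/4\ge\theta^n$ and $\theta r\le\theta^{k+1}$, so Lemma \ref{lem:local} applies to the lines being counted. Also, a ball of radius $\theta^{k+1}$ meets a bounded number of $(k+1)$-cubes. Hence, for a suitable $C_1=C_1(d)$ and $M=C_1mK^d$:
\begin{itemize}
\item on $G_k(x)$, the $k$-cube containing $x$ has at most $M$ occupied $(k+1)$-subcubes;
\item $\BP(G_k(x)^c)\le M\varepsilon$.
\end{itemize}
Put $w_k(x)=M$ on $G_k(x)$ and $w_k(x)=\theta^{-D}$ otherwise. In both cases $w_k(x)$ bounds the number of occupied subcubes.

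The occupied cubes form a tree. Descend from its root, always choosing a child with the largest number of leaves below it. This shows that the number of occupied $n'$-cubes is at most
\[
Z:=\max_x\prod_{k<n'}w_k(x).
\]
The event $G_k(x)$ depends only on lines with $\theta^{k+1}/2<|z-x|<2\theta^k$. For fixed $x$, the variables $w_k(x)$ with even $k$ are therefore independent, and so are those with odd $k$. With $p=4D$ we have
\[
\BE[w_k(x)^{2p}]\le M^{2p}+M\varepsilon\theta^{-8D^2}\le2M^{2p}.
\]
The Cauchy--Schwarz inequality gives $\BE\prod_kw_k(x)^p\le(2M)^{pn'}$. There are $\theta^{-Dn'}$ points $x$, so by \eqref{eq:choice}
\[
\BE Z\le\Big(\sum_x\BE\prod_kw_k(x)^p\Big)^{1/p}\le\big(2M\theta^{-1/4}\big)^{n'}\le\theta^{-n/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:russo}
There is $C_0$, independent of $\delta$ and $\ell$, such that \eqref{eq:good} implies \eqref{eq:stable}.
\end{lemma}

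\begin{proof}
Enlarge each line independently with probability $t$, and let $\phi(t)$ be the probability that $A_1$ and $A_2$ are joined. We must bound $\phi(1)-\phi(0)$. Cylinders with $|z-y|\ge R+8$ are contained in $A_2$ and play no role. So only the finitely many lines with $h>\ell$ and $|z-y|<R+8$ are affected by $t$.

Let $S_i$ be the union of $A_i$ and all cylinders joined to it in the mixed configuration. By the formulas of Russo and Mecke, $\phi'(t)$ is $\lambda$ times the expected measure of the set of lines $L$ with the following property: $A_1$ and $A_2$ are not joined, $\ct^+_L$ meets both $S_1$ and $S_2$, and $\ct_L$ misses one of them.

Let $Q$ be a cell of level $j$ whose cube has midpoint $z_Q$. Its enlarged cylinders lie in $\hB_Q:=\hB(z_Q,9\cdot2^{-j})$. Let $\Pi_Q$ be the event that $A_1$ and $A_2$ are not joined but $\hB_Q$ meets both $S_1$ and $S_2$. Applying \eqref{eq:cell} to $S_1$ and $S_2$ gives
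\begin{equation}\label{eq:russo}
\phi'(t)\le C\delta\sum_{j\ge0}2^{-j}\sum_{Q\text{ of level }j}\BP(\Pi_Q),
\end{equation}
where only cubes meeting $B(y,R+8)$ are included. For $j<5$ the inner sum has at most $CR^D$ terms. For $j\ge5$, let
\[
Q^*:=\{L:\ 10\cdot2^{-j}<h\le20\cdot2^{-j},\ |z+h\cosh(1)u-z_Q|<2^{-j}\}.
\]
These lines have $h\le1$, and $\mu^h(Q^*)$ is a positive constant. By \eqref{eq:incl}, $\ct_L\supset\hB_Q$ for all $L\in Q^*$. On $\Pi_Q$, any added line from $Q^*$ is therefore pivotal. By the Mecke formula, $\BP(\Pi_Q)$ is at most $C$ times the expected number of pivotal lines in $Q^*$.

Each line lies in boundedly many of the sets $Q^*$, and the centres of all these lines are covered by $CR^D$ cubes of diameter $1$. By Lemma \ref{lem:count}, the inner sum in \eqref{eq:russo} is at most $C'R^D2^{j/2}$. Hence $\phi'(t)\le C'\delta R^D$.
\end{proof}

We fix this $C_0$. The last lemma closes the induction.

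\begin{lemma}\label{lem:close}
There is $\delta_0\in(0,1]$, independent of $\ell$, with the following property. If \eqref{eq:stable} holds for all $\delta\le\delta_0$ and all cutoffs $\ell'\ge2\ell$, then \eqref{eq:good} holds for all $\delta\le\delta_0$ with cutoff $\ell$.
\end{lemma}

\begin{proof}
Dilation by $1/s$ turns the lines with $h\le s$ into the lines with $h\le1$, and it turns $(\delta,\ell)$ into $(\delta s,\ell/s)$. For $s\le1/2$, $R\ge s$ and $A_2\supset\hB(y,R)^c$, the hypothesis therefore gives
\begin{equation}\label{eq:IH}
\BP(A_1\conp sA_2)\le\BP(A_1\con sA_2)+C_0\delta(R/s)^D .
\end{equation}

Let $(a,b)$ be $(1/4,1/K)$ or $(\theta,\tau_1)$, so that $b\le a/10$. Suppose that an enlarged chain in $W$ with heights at most $br$ links two lines whose centres are at least $ar$ apart. Each cylinder contains its point $(z,h)$. Hence $\hB(v,ar/4)\conp{br}\hB(v,3ar/4)^c$ for some $v$ in a fixed $ar/10$-net of $B(y,2r)$. By \eqref{eq:IH}, this has probability at most
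\[
C_2a^{-D}\big(q(a/(4b))+C_0\delta(a/b)^D\big).
\]
By \eqref{eq:choice}, the probability that (G1) or (G2) fails is at most $\varepsilon/2+C'\delta$.

Now suppose that (G1) holds, (G3) fails and $N(y,r)$ does not occur. Put $s=r/K$, $F=\hB(y,7r/4)^c$ and
\[
\Lambda=\{L:\ |z-y|<5r/4,\ \tau_1r<h\le s\}.
\]
Then some distinct $L,L'\in\Psi\cap\Lambda$ are linked by an enlarged chain in $W$ but by no plain chain in $W$. By ($*$), a plain chain starting at $L$ with heights at most $s$ stays in $W$ and misses $F$. So for the process $\Psi\setminus\{L,L'\}$ the event $\ct_L^+\conp s\ct_{L'}^+\cup F$ occurs, while its sub-event $\ct_L\con s\ct_{L'}\cup F$ does not. By the Mecke formula, such a pair exists with probability at most
\[
\lambda^2\int_\Lambda\int_\Lambda\Big[\BP(\ct_L^+\conp s\ct_{L'}^+\cup F)-\BP(\ct_L\con s\ct_{L'}\cup F)\Big]\mu^h(\dint L)\,\mu^h(\dint L').
\]
The set $\Lambda$ is covered by $C'$ cells, so $\mu^h(\Lambda)\le C'$. We turn the first probability into the second in three steps.
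\begin{enumerate}
\item Replace $\conp s$ by $\con s$. By \eqref{eq:IH}, this changes the integral by at most $C'\delta$.
\item Replace $\ct_L^+$ by $\ct_L$. This matters only if $\ct_L^+$ meets, and $\ct_L$ misses, the union of $\ct^+_{L'}\cup F$ and the plain cylinders of height at most $s$ joined to it. That union does not depend on $L$, so by \eqref{eq:cell} the integral changes by at most $C'\delta$.
\item Replace $\ct_{L'}^+$ by $\ct_{L'}$. The same argument applies, now with the union of $\ct_L$ and the plain cylinders of height at most $s$ joined to it.
\end{enumerate}
Together with \eqref{eq:tau2}, this shows that $B(y,r)$ fails to be good with probability at most $3\varepsilon/4+C'\delta$. We take $\delta_0=\min(1,\varepsilon/(4C'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For $\ell\ge1$ no cylinder is enlarged, and \eqref{eq:stable} is trivial. If it holds for all cutoffs $\ell\ge2^{-n}$, then Lemmas \ref{lem:close} and \ref{lem:russo} give it for all $\ell\ge2^{-n-1}$, with the same $\delta_0$ and $C_0$. So it holds for all $\ell>0$, and we let $\ell\downarrow0$.
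\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

We now view $\CC(\lambda\mu^h)$ in the Poincar\'e ball centred at $o$. Let $\CF_s$ be the $\sigma$-algebra generated by the lines of size larger than $s$. We first isolate a small component.

\begin{lemma}\label{lem:isolate}
Let $\lambda$ be confining. There are $c,s_0\in(0,1)$ such that the following holds for all $s\le s_0$ and $\xi\in\BS^{d-1}$. With probability at least $c$, the union of the cylinders $\cc_L$ with $\varsigma(L)\le s$ has a component contained in $B^d(\xi,s/20)$.
\end{lemma}

\begin{proof}
Pass to the half-space by a M\"obius map with $o\mapsto(0,1)$ and $\xi\mapsto0$. Its inverse is $2$-Lipschitz, so for $r=s/40$ the half-ball $\hB(0,r)$ corresponds to a subset of $B^d(\xi,s/20)$. Fix $R\ge1$ with $q(R)\le1/4$, and put $s'=r/(3R)$.

By Lemma \ref{lem:compare}, the lines with $h\le s'$ have size at most $s$ and satisfy $\cc_L\subset\ct(L,1+3h)$. Dilate by $1/s'$ and apply Theorem \ref{thm:stable} with $\delta=3s'$. For small $s$, these cylinders join $\hB(0,r/3)$ to $\hB(0,r)^c$ with probability at most
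\[
q(R)+3C_0s'(3R)^D\le1/2.
\]

By \eqref{eq:diam}, for small $s$ a cylinder of size at most $s$ that meets $\hB(0,r)$ lies in $\hB(0,Cs)$. The lines of this kind with $h>s'$ thus have $|z|<Cs$ and $s'<h<Cs$. By scale invariance their measure is bounded independently of $s$. So with probability bounded below, and independently of the lines with $h\le s'$, there is no such line.

Almost surely some cylinder with $h\le s'$ meets $\hB(0,r/3)$. If there is no crossing and no line of the above kind, its component is contained in $\hB(0,r)$.
\end{proof}

To use this lemma we need boundary points at some distance from the larger cylinders. For $L=L(H,x)$, let $E(L,\rho)$ be the open set of ideal points $\xi$ with $d_h(\pi_H\xi,x)<\rho$. Thus $E(L,1)$ is the union of the ends of $\cc_L$. Let $U_s\in\CF_s$ be the event that the sets
\[
E^+(L):=E(L,1+s/\varsigma(L)),\qquad L\in\Psi,\ \varsigma(L)>s,
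\]
do not cover $\BS^{d-1}$.

\begin{lemma}\label{lem:room}
Let $\lambda>0$. On $U_s$ there is $\xi\in\BS^{d-1}$ such that $B^d(\xi,s/20)$ meets no cylinder of size larger than $s$. Almost surely on $\Cov^c$, the event $U_{2^{-n}}$ occurs for infinitely many $n$.
\end{lemma}

\begin{proof}
Map the ball to the hemisphere model by
\[
p\mapsto\frac{(2p,\,1-|p|^2)}{1+|p|^2}.
\]
This map is $2$-Lipschitz, and the last coordinate of the image of $p$ is $1/\cosh d_h(o,p)$. The hemisphere is a hyperplane in the half-space model of $\BH^{d+1}$, so \eqref{eq:proj}, with $z=0$, and \eqref{eq:dist} apply to it.

Suppose that $p\in\cc_L\cap B^d(\xi,s/20)$ and $\varsigma=\varsigma(L)>s$. Then $\pi_Hp$ has last coordinate at least $\varsigma/e$, and $|\pi_Hp-\pi_H\xi|<s/10$. Both points therefore have last coordinate at least $\varsigma/4$, and $d_h(\pi_Hp,\pi_H\xi)<s/\varsigma$. Hence $\xi\in E^+(L)$. This proves the first claim.

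Next we show that for every nonempty compact $V\subset\BS^{d-1}$ and every $s_1\ge s$,
\begin{equation}\label{eq:last}
\mu^h\big(\{L:\ \varsigma(L)>s_1,\ V\subset E^+(L),\ V\not\subset E(L,1)\}\big)\le Cs/s_1 .
\end{equation}
Fix $\xi\in V$ and the normal $u$ of $H$. The last coordinate of $\pi_H\xi$ is $w=|\langle\xi,u\rangle|$. If $L(H,x)$ belongs to the set in \eqref{eq:last}, then $d_h(x,\pi_H\xi)<2$, and so $w/8<\varsigma(L)<8w$. It follows that
\[
w>s_1/8,\qquad\cosh d_h(o,x)<8/w,\qquad1\le\sup_{\zeta\in V}d_h(x,\pi_H\zeta)<1+8s/w .
\]
By Lemma \ref{lem:shell}, the inner integral in \eqref{eq:mu} is at most $Csw^{-2}{\bf 1}\{w>s_1/8\}$. Under $\dint u$, the variable $w$ has a density which is bounded on $[0,1/2]$. This gives \eqref{eq:last}.

Let $s\le s_1$ and $F\in\CF_{s_1}$. Give each line of size larger than $s$, independently, the set $E^+(L)$ with probability $t$ and the set $E(L,1)$ otherwise. Let $V_t$ be the part of $\BS^{d-1}$ not covered by these sets, and put $\phi(t)=\BP(F\cap\{V_t\ne\emptyset\})$. Then $\phi(0)\ge\BP(F\cap\Cov^c)$ and $\phi(1)=\BP(F\cap U_s)$. The formulas of Russo and Mecke give
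\[
-\phi'(t)=\lambda\,\BE\int_{\{\varsigma>s\}}{\bf 1}_F(\Psi\cup\{L\})\,{\bf 1}\{V_t\subset E^+(L),\ V_t\not\subset E(L,1)\}\,\mu^h(\dint L).
\]
By \eqref{eq:last}, the lines of size larger than $s_1$ contribute at most $Cs/s_1$. Adding any other line does not affect $F$. By \eqref{eq:last} with $s$ in place of $s_1$, those other lines contribute at most $C\phi(t)$. Integrating the resulting differential inequality, we obtain
\[
\BP(F\cap U_s)\ge c\,\BP(F\cap\Cov^c)-Cs/s_1 .
\]
Put $U=\limsup_nU_{2^{-n}}$. By Fatou's lemma, $\BP(F\cap U)\ge c\,\BP(F\cap\Cov^c)$ for all $F\in\bigcup_s\CF_s$. The monotone class theorem extends this to all events determined by $\Psi$. Taking $F=U^c$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Cylinders with overlapping ends intersect, as already noted in \cite{BBGT}, because they contain the half-spaces cut off by their ends. The ends belonging to different components thus form disjoint nonempty open subsets of $\BS^{d-1}$. Since the sphere is connected, $\Cov$ implies that there is only one component.

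The ends of finitely many suitable lines cover the sphere, and they still do so after a small perturbation. As $\mu^h$ has full support, $\BP(\Cov)>0$. On the other hand, with positive probability there is no line of size larger than $s_0$ and the event of Lemma \ref{lem:isolate} occurs for $s=s_0$ and a fixed $\xi$. Almost surely some cylinder is not contained in $B^d(\xi,s_0/20)$, so the union is then disconnected. Hence $\BP(\Cov)<1$.

Finally, let $I_k$ be the event that $\CC(\lambda\mu^h)$ has a component of Euclidean diameter at most $2^{-k}$. The lines of size at most $2^{-n}$ are independent of $\CF_{2^{-n}}$. Lemmas \ref{lem:isolate} and \ref{lem:room} therefore give
\[
\BP(I_k\mid\CF_{2^{-n}})\ge c\,{\bf 1}_{U_{2^{-n}}}\qquad\text{for all large }n.
\]
By L\'evy's zero--one law, the left-hand side converges almost surely to ${\bf 1}_{I_k}$. By Lemma \ref{lem:room}, almost surely on $\Cov^c$ the right-hand side equals $c$ infinitely often, and so all the events $I_k$ occur. Every component has positive diameter, so there are infinitely many components.
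\end{proof}

\end{document}
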